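\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=435pt,totalheight=640pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Colim}{\cat{Colim}}
\newcommand{\MMod}{\mathbb{M}\mathbf{od}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\tor}{\nrightarrow}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\colim}{colim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
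\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[subsection]{Example}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\title{Collages, local colimits and Cauchy completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garner and Shulman proved that the categories, functors and modules enriched in an equipment form its free cocompletion under tight collages, provided that its hom-categories have reflexive coequalisers and enough coproducts. We describe this free cocompletion for an arbitrary class $\Phi$ of local colimits, and find exactly the classes for which it contains every module. For monads the condition is that colimits of simplicial objects exist, which is strictly weaker than the existence of reflexive coequalisers. We then determine, for every $\Phi$, all the absolute colimits of locally $\Phi$-cocomplete bicategories, and identify the Cauchy completion with a bicategory of enriched categories without identities. For $\kappa$-small local colimits with $\kappa$ infinite, the absolute colimits are generated by collages and splittings of idempotent comonads. For reflexive coequalisers they are not.
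\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The categories enriched in a bicategory $\C$ and the modules between them form a new bicategory, as long as the hom-categories of $\C$ have the colimits needed to compose modules. Garner and Shulman~\cite{GS} gave this construction a universal property. Let $\kappa$ be an \emph{arity class}: either $\{1\}$, or the set of cardinals below an infinite regular cardinal, in which case we call $\kappa$ \emph{infinite}. Let $\C$ be an equipment whose hom-categories have reflexive coequalisers and $\kappa$-small coproducts, preserved by composition. Their main theorem says that, among such equipments, the equipment $\MMod_\kappa(\C)$ of $\kappa$-ary $\C$-categories, functors and modules is the free cocompletion of $\C$ under tight $\kappa$-ary collages. They prove the same for bicategories and collages, and show that collages are absolute colimits in this setting.

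We strengthen these results in three ways.
\begin{enumerate}
\item We remove the hypothesis on $\C$: we compute the free cocompletion for any class $\Phi$ of local colimits, unrelated to $\kappa$ and possibly empty.
\item We find the weakest assumption on $\Phi$ under which the free cocompletion contains all modules.
\item We determine all the absolute colimits, for every $\Phi$.
\end{enumerate}
The first two points are discussed in Section~\ref{sec:intro-free} and the third in Section~\ref{sec:intro-abs}.

\subsection{Free cocompletion under collages}\label{sec:intro-free}
Bicategories of modules were characterised by means of collages by Street~\cite{St81} and by Carboni, Kasangian and Walters~\cite{CKW}. The result of adjoining collages freely depends on the local colimits that one asks to preserve. With none, the free cocompletion under Kleisli objects is that of Lack and Street~\cite{LS}; its many-object form is described in the last remark of~\cite{GS}. With splittings of idempotents it was found, in dual form, by B\"ohm, Lack and Street~\cite{BLS}. With reflexive coequalisers it consists of monads and all bimodules; see~\cite{GS} and also Gambino and Joyal~\cite{GJ}. Kawase~\cite{Kaw} dispenses with local colimits in another way. He keeps all the modules, gives up their composites, and characterises the virtual double categories that result.

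Let $\Phi$ be a set of small categories. A bicategory or equipment is \emph{locally $\Phi$-cocomplete} if its hom-categories of loose morphisms have $\Phi$-colimits, preserved by composition on each side. Call a module $T\colon\f A\tor\f B$ between $\C$-categories \emph{$\Phi$-presented} if each column $T(\thg,x)$ is an iterated $\Phi$-colimit of free columns $\f B(\thg,u)\circ f$. These modules can always be composed.

\begin{Thm}\label{thm:A}
For any $\Phi$, any arity class $\kappa$ and any locally $\Phi$-cocomplete equipment $\C$, the $\kappa$-ary $\C$-categories, the $\C$-functors and the $\Phi$-presented modules form an equipment $\MMod^\Phi_\kappa(\C)$. It is the free cocompletion of $\C$ under tight $\kappa$-ary collages among locally $\Phi$-cocomplete equipments. The same holds for bicategories and $\kappa$-ary collages.
\end{Thm}

We say that $\Phi$ \emph{generates} a type of colimit if colimits of that type exist in all $\Phi$-cocomplete categories and are preserved by all $\Phi$-cocontinuous functors between them.

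\begin{Thm}\label{thm:B}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every locally $\Phi$-cocomplete $\C$, every module between $\kappa$-ary $\C$-categories is $\Phi$-presented.
\item $\Phi$ generates colimits of simplicial objects (when $\kappa=\{1\}$), or all $\kappa$-small colimits (when $\kappa$ is infinite).
\end{enumerate}
They imply, and for infinite $\kappa$ are equivalent to:
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item $\kappa$-ary collages are absolute colimits of locally $\Phi$-cocomplete bicategories.
\end{enumerate}
\end{Thm}

Together these theorems contain those of~\cite{GS}. They show that the hypothesis made there is necessary when $\kappa$ is infinite, and that for monads it can be strictly weakened (Example~\ref{ex:weaker}) to one which is necessary. One question is left open: we do not know whether (iii) implies (ii) when $\kappa=\{1\}$.

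\subsection{Absolute colimits}\label{sec:intro-abs}
Since collages are absolute, one may ask whether the bicategory of modules is the \emph{Cauchy completion} of $\C$, that is, its free cocompletion under all absolute colimits. It is not, even for a three-element quantale (Example~\ref{ex:chain}). The missing objects are \emph{semicategories}, or categories without identities.

\begin{Thm}\label{thm:C}
Let $\C$ be a locally $\Phi$-cocomplete bicategory, for any $\Phi$. A weight $W$ on $\C$ is absolute if and only if $1_W$ is an iterated $\Phi$-colimit of endomorphisms that factor through representables. The Cauchy completion of $\C$ is the bicategory of $\Phi$-firm semicategories in $\C$ and $\Phi$-firm modules.
\end{Thm}

The definition of $\Phi$-firmness is in Section~\ref{sec:firm}. With enough local colimits it reduces to a familiar condition. Call a semicategory $\f A$ \emph{firm} if composition gives an isomorphism $\f A\otimes_{\f A}\f A\cong\f A$, and a module $T\colon\f A\tor\f B$ \emph{firm} if the actions give isomorphisms $\f B\otimes_{\f B}T\cong T\cong T\otimes_{\f A}\f A$.

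\begin{Thm}\label{thm:D}
Let $\Phi$ consist of coequalisers and $\kappa$-small coproducts, and let $\C$ be a locally $\Phi$-cocomplete bicategory. Its Cauchy completion is the bicategory of firm $\kappa$-ary semicategories and firm modules. If $\kappa$ is infinite, then the absolute weights on $\C$ are the retracts of collages of $\kappa$-ary $\C$-categories, and $\C$ has all absolute colimits if and only if it has $\kappa$-ary collages and its idempotent comonads split.
\end{Thm}

For infinite $\kappa$ this is exactly the setting of~\cite{GS}. For reflexive coequalisers, the remaining case treated there, Kleisli objects and retracts do not generate the absolute colimits (Example~\ref{ex:reflexive}), and the answer is that of Theorem~\ref{thm:C}.

Firm semicategories have a long history. Firm rings and modules go back to Quillen~\cite{Qu}, and the locally ordered case was studied by Stubbe~\cite{Stu}. Koslowski~\cite{Ko} constructed the bicategory in the case $\kappa=\{1\}$ of Theorem~\ref{thm:D}, calling its objects interpolads, and showed that it is Cauchy complete in a sense of his own. The closest earlier result on absolute weights is due to Kammermeier~\cite{Kam}. She treats the case where $\Phi$ consists of splittings of idempotents, and identifies the Cauchy completion with the idempotent completion of Gaiotto and Johnson-Freyd~\cite{GJF}. The statement about retracts in Theorem~\ref{thm:D} parallels the descriptions of dualisable presentable categories by Anel and Lejay~\cite{AL}, Ramzi~\cite{Ra} and, using rings without identity, Kanda~\cite{Kan}; these concern a one-object base with all small colimits. Reutter and Zetto have announced work on Cauchy completion of enriched higher categories, which we have not seen. The criterion in Theorem~\ref{thm:C} is a two-dimensional relative of those of Street~\cite{St83} and Garner~\cite{Ga}, and its proof adapts the classical argument that the pairings of a surjective Morita context are bijective.

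\subsection{Overview of the paper}
Section~\ref{sec:prelim} introduces stable colimits and recalls what we use from~\cite{GS}. Section~\ref{sec:collages} attaches a presheaf to each semicategory and finds its universal property. Section~\ref{sec:free} characterises the presheaves that are tight collages and proves Theorem~\ref{thm:A}. Section~\ref{sec:absolute} proves the criterion for absoluteness, and Section~\ref{sec:optimal} proves Theorem~\ref{thm:B}. Section~\ref{sec:cauchy} completes the proofs of Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

We fix a small set $\Phi$ of small categories. The universe is taken large enough that $\kappa$ and the bicategory $\C$ under study are small; to speak of all colimits one takes $\kappa$ inaccessible. Functors between bicategories are pseudofunctors, and their constraint cells are suppressed, as are those of bicategories.

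\subsection{Closures}
For a class $S$ of objects of a $\Phi$-cocomplete category, let $\cl S$ be the least replete full subcategory that contains $S$ and is closed under $\Phi$-colimits. For a small category $I$, let $\Phi(I)$ be the closure of the representables in $[I^\op,\cat{Set}]$. It is essentially small, and is the free $\Phi$-cocomplete category on $I$.

\begin{Lemma}\label{lem:closure}
Let $F\colon\X\to\Y$ be a $\Phi$-cocontinuous functor between $\Phi$-cocomplete categories, and $S$ a class of objects of $\X$.
\begin{enumerate}[\rm(a)]
\item $F$ maps $\cl S$ into $\cl{FS}$. If $F$ is fully faithful, then it gives an equivalence $\cl S\simeq\cl{FS}$, and $Fx\in\cl{FS}$ implies $x\in\cl S$.
\item If $x\in\cl S$, then $1_x$ lies in the closure in $\X/x$ of the morphisms $s\to x$ with $s\in S$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), the inverse image of $\cl{FS}$ is closed under $\Phi$-colimits. If $F$ is fully faithful then so is the essential image of $\cl S$, because diagrams in it lift along $F$. For (b), consider the objects $y$ such that every morphism $y\to x$ lies in the stated closure. They include $S$, and they are closed under $\Phi$-colimits, since colimits in $\X/x$ are computed in $\X$.
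\end{proof}

\subsection{Stable colimits}\label{sec:stable}
A cocone in a $\Phi$-cocomplete category is \emph{stable} if every $\Phi$-cocontinuous functor into a $\Phi$-cocomplete category sends it to a colimit. A stable cocone is a colimit, and its image under a $\Phi$-cocontinuous functor is stable. All $\Phi$-colimits are stable, as are the colimits that every functor preserves.

Thus $\Phi$ generates $I$-colimits just when every $I$-diagram in a $\Phi$-cocomplete category has a stable colimit. By the theorem of Albert and Kelly~\cite{AK}, this holds if and only if the terminal presheaf on $I$ lies in $\Phi(I)$.

\begin{Lemma}\label{lem:stable}
Let $\X$ be $\Phi$-cocomplete and $K$ small. The diagrams $K\to\X$ having a stable colimit are closed under $\Phi$-colimits in $[K,\X]$, and the colimit functor is $\Phi$-cocontinuous on them.
\end{Lemma}
\begin{proof}
Let $D=\colim_iD_i$ be a $\Phi$-colimit, where $D_i$ has stable colimit $x_i$. The induced cocone from $D$ to $\colim_ix_i$ is stable, since for each $\Phi$-cocontinuous $F$ we have canonical isomorphisms $F(\colim_ix_i)\cong\colim_i\colim_KFD_i\cong\colim_KFD$.
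\end{proof}

\subsection{The bases of enrichment}\label{sec:bases}
Let $\Colim_\Phi$ be the $2$-category of small $\Phi$-cocomplete categories and $\Phi$-cocontinuous functors. It is biequivalent to the $2$-category of algebras and pseudomorphisms for a lax-idempotent $2$-monad with rank on $\cat{Cat}$~\cite{KL}. It is therefore a complete and cocomplete closed symmetric monoidal bicategory, whose tensor product classifies functors that are $\Phi$-cocontinuous in each variable, and the free functor from $\cat{Cat}$ is strong monoidal~\cite{BKP,HP,LF,Bo}. Bicategories and functors enriched in it are the locally $\Phi$-cocomplete bicategories and the locally $\Phi$-cocontinuous functors.

Up to equivalence, an \emph{equipment} in the sense of~\cite{GS} is a bicategory with a class of \emph{tight} morphisms that contains the identities and is closed under composition and isomorphism. General morphisms are called \emph{loose}. Let $\F_\Phi$ be the $2$-category of small $\Phi$-cocomplete categories equipped with a replete class of tight objects, and $\Phi$-cocontinuous functors preserving these. The construction of the base $\F_\kappa$ in~\cite[\S16]{GS} uses only the properties listed above and the fact that $I\to\Phi(I)$ is fully faithful. It thus makes $\F_\Phi$ a complete and cocomplete closed symmetric monoidal bicategory, whose enriched bicategories are the locally $\Phi$-cocomplete equipments. The weights for collages and tight collages are defined in~\cite[\S\S15, 16]{GS} without local colimits and then transported along the free functor, so they too are available for every $\Phi$.

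A \emph{presheaf}, or \emph{weight}, on a small locally $\Phi$-cocomplete bicategory $\C$ is a locally $\Phi$-cocontinuous functor $\C^\op\to\Colim_\Phi$; these are the right $\C$-modules of~\cite{GS}. With pseudonatural transformations and modifications they form a locally $\Phi$-cocomplete $2$-category $\M\C$, whose local colimits are pointwise. We identify $c\in\C$ with the presheaf that it represents, and $X(c)$ with $\M\C(c,X)$. When $\C$ is an equipment, a presheaf also carries a replete class of \emph{tight elements} $c\to X$, closed under precomposition with tight morphisms. Then $\M\C$ is an equipment, in which a morphism is tight when it preserves tight elements.

For a locally $\Phi$-cocontinuous $F\colon\C\to\K$, a colimit $W\star F$ is an object $v$ with a morphism $W\to\K(F\thg,v)$ that induces equivalences $\K(v,z)\simeq\M\C(W,\K(F\thg,z))$ for all $z$. The weight $W$ is \emph{absolute} if every such colimit is preserved by every locally $\Phi$-cocontinuous functor.

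We use the following general results, with $\V=\Colim_\Phi$ or $\F_\Phi$.

\begin{Thm}[{\cite[\S\S10--12]{GS}}]\label{thm:GS}
Let $\V$ be a complete, cocomplete, left and right closed monoidal bicategory, and $\C$ a small $\V$-bicategory.
\begin{enumerate}[\rm(a)]
\item $\M\C$ is cocomplete. Given a class of weights, let $\bar\C$ be the closure of the representables in $\M\C$ under colimits with those weights. Then $\bar\C$ is the free cocompletion of $\C$: if $\K$ has these colimits, restriction is a biequivalence from the $\V$-functors $\bar\C\to\K$ that preserve them to the $\V$-functors $\C\to\K$.
\item Let $J\colon\C\to\C'$ be a fully faithful $\V$-functor, and $F\colon\C\to\K$ a $\V$-functor such that $\C'(J\thg,b)\star F$ exists for all $b\in\C'$. Then there is a $\V$-functor $F'\colon\C'\to\K$ with $F'J\simeq F$, whose action on homs $\C'(J\thg,b)\to\K(F'J\thg,F'b)$ exhibits $F'b$ as that colimit.
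\end{enumerate}
\end{Thm}

\section{Collages of semicategories}\label{sec:collages}

Throughout this section $\C$ is a small locally $\Phi$-cocomplete bicategory.

\subsection{Semicategories, rows and columns}
A \emph{semicategory} $\f A$ in a bicategory has a small set of objects $x$, each with an \emph{extent} $\epsilon x$, together with morphisms $\f A(x,y)\colon\epsilon y\to\epsilon x$ and associative $2$-cells $\f A(x,y)\f A(y,z)\to\f A(x,z)$. It is \emph{$\kappa$-ary} if the cardinality of $\ob\f A$ lies in $\kappa$. It is a \emph{category} if it has units $j_x\colon1\to\f A(x,x)$.

A \emph{column} from $c$ to $\f A$ consists of morphisms $M(x)\colon c\to\epsilon x$ and an associative action $\f A(x,y)M(y)\to M(x)$. The \emph{free} columns are those of the form $\f A(\thg,y)f$ with $f\colon c\to\epsilon y$. A \emph{row} from $\f A$ to $z$ consists of morphisms $N(x)\colon\epsilon x\to z$ and an associative action $N(x)\f A(x,y)\to N(y)$. A \emph{module} $T\colon\f A\tor\f B$ consists of morphisms $T(u,x)\colon\epsilon x\to\epsilon u$ with commuting actions that make each $T(\thg,x)$ a column to $\f B$ and each $T(u,\thg)$ a row from $\f A$. In a locally $\Phi$-cocomplete bicategory, $\Phi$-colimits of columns, rows and modules are computed componentwise.

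An action of a category is \emph{unital} if the units act as identities, and modules between categories are always taken to be unital. A \emph{collage} of a category $\f A$ in $\K$ is a unital row $s$ from $\f A$ to some $v$ such that, for each $z$, composition with $s$ is an equivalence from $\K(v,z)$ to the category of unital rows from $\f A$ to $z$. In an equipment it is a \emph{tight collage} if, in addition, a morphism $g\colon v\to z$ is tight precisely when all the composites $gs_x$ are.

\subsection{Tensor products and firm rows}
Let $\f A$ be a semicategory in $\M\C$, let $N$ be a row from $\f A$ to $Z$, and let $M$ be a column from $c\in\C$ to $\f A$. The actions give a diagram in $Z(c)$, made of the spans
\begin{equation}\label{eq:tensor}
N(x)M(x)\longleftarrow N(x)\f A(x,y)M(y)\longrightarrow N(y)M(y)\qquad(x,y\in\ob\f A).
\end{equation}
We say that $N\otimes_{\f A}M$ \emph{exists} when this diagram has a \emph{stable} colimit. The row $N$ is \emph{firm} if, for each free column $M=\f A(\thg,y)f$ from an object of $\C$, the action of $N$ gives a stable cocone from~\eqref{eq:tensor} to $N(y)f$. When $\epsilon y$ lies in $\C$, it is enough to check this for $f=1$. The composite of a firm row with a morphism $Z\to Z'$ is firm, and by Lemma~\ref{lem:stable} firm rows are closed under $\Phi$-colimits.

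\begin{Lemma}\label{lem:unital}
A row from a category $\f A$ is firm if and only if it is unital. Dually, $\f A(x,\thg)\otimes_{\f A}M\cong M(x)$ for every unital column $M$.
\end{Lemma}
\begin{proof}
Write $a_x\colon N(x)\f A(x,y)f\to N(y)f$ for the action and $b=N(y)j_yf$. Suppose that $N$ is unital, so that $a_yb=1$. Let $F$ be any functor and let $g_x\colon F(N(x)\f A(x,y)f)\to z$ be a cocone on the image of~\eqref{eq:tensor}. Precomposing the cocone condition for $(x,y)$ with $F(N(x)\f A(x,y)j_yf)$ gives $g_x=g_y\circ Fb\circ Fa_x$. So the cocone factors through the $Fa_x$, and does so uniquely since $a_y$ is a split epimorphism. The argument for columns is dual.

Conversely, for any row we have $a_yba_x=a_x$, by associativity and the unit law of $\f A$. If $N$ is firm then the $a_x$ are jointly epic, and so $a_yb=1$.
\end{proof}

\subsection{The presheaf of presented columns}
The columns from objects of $\C$ to $\f A$ form a presheaf $\Col_{\f A}$. Let $|\f A|(c)\subseteq\Col_{\f A}(c)$ be the closure of the free columns, and call its objects \emph{$\Phi$-presented}. By Lemma~\ref{lem:closure}(a), $|\f A|$ is a subpresheaf of $\Col_{\f A}$. In $\M\C$ we have morphisms
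\[
s_x\colon\epsilon x\to|\f A|,\quad f\mapsto\f A(\thg,x)f,\qquad\qquad r_x\colon|\f A|\to\epsilon x,\quad M\mapsto M(x),
\]
with $r_xs_y=\f A(x,y)$. The $s_x$ form a row $s$ and the $r_x$ form a column $r$. The actions $\f A(\thg,x)M(x)\to M$ give $2$-cells $\mu_x\colon s_xr_x\to1$.

\begin{Prop}\label{prop:universal}
Let $\f A$ be a semicategory in $\M\C$.
\begin{enumerate}[\rm(a)]
\item If $N$ is a firm row from $\f A$ to $Z$, then $N\otimes_{\f A}M$ exists for every $\Phi$-presented $M$. This gives a morphism $N\otimes_{\f A}\thg\colon|\f A|\to Z$ whose composite with $s$ is isomorphic to $N$.
\item If the row $s$ is firm, then $T\mapsto Ts$ is an equivalence from $\M\C(|\f A|,Z)$ to the category of firm rows from $\f A$ to $Z$, with inverse $N\mapsto N\otimes_{\f A}\thg$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) The diagram~\eqref{eq:tensor} depends $\Phi$-cocontinuously on $M$, and has a stable colimit when $M$ is free. By Lemma~\ref{lem:stable} it has one for all $M\in|\f A|(c)$, and the resulting functor $|\f A|(c)\to Z(c)$ is $\Phi$-cocontinuous. For $f\colon c'\to c$, the functor $Z(f)$ preserves stable colimits, which gives isomorphisms $N\otimes_{\f A}(Mf)\cong(N\otimes_{\f A}M)f$. These are natural and coherent because they are induced by universal properties. The isomorphism $(N\otimes_{\f A}\thg)s\cong N$ is the firmness of $N$. All of this is functorial in $N$.

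(b) Each $Ts$ is firm. The maps $T\mu_xM\colon Ts_xM(x)\to TM$ form a cocone, and so induce a $2$-cell $(Ts)\otimes_{\f A}\thg\to T$, natural in $T$. It is invertible at free columns since $Ts$ is firm. Its domain and codomain are $\Phi$-cocontinuous, so it is invertible everywhere.
\end{proof}

\begin{Cor}\label{cor:collage}
Let $\f A$ be a category in $\M\C$. Then $s$ exhibits $|\f A|$ as its collage, and $s_x\dashv r_x$ for each $x$. If $\C$ is an equipment, then $|\f A|$ becomes a tight collage when its tight elements are taken to be those isomorphic to some $s_xf$, with $f$ a tight element of $\epsilon x$.
\end{Cor}
\begin{proof}
The row $s$ is unital, so the first claim follows from Lemma~\ref{lem:unital} and Proposition~\ref{prop:universal}. Free columns are unital, and hence so are all $\Phi$-presented ones. It follows that $j_x$ and $\mu_x$ satisfy the triangle identities. The last claim holds because a morphism in $\M\C$ is tight just when it preserves tight elements.
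\end{proof}

If $\C$ is the unit $\Colim_\Phi$-bicategory then $\M\C\simeq\Colim_\Phi$. So the corollary also describes collages in $\Colim_\Phi$. In particular, each of them is the closure of the images of its coprojections.

\section{Enriched categories and presented modules as a free cocompletion}\label{sec:free}

Let $\C$ be a small locally $\Phi$-cocomplete equipment. We first characterise the tight collages of $\C$-categories without reference to a presentation. This will show that the closure of the representables is reached in one step.

\begin{Prop}\label{prop:recognition}
A presheaf $W$ is a tight collage in $\M\C$ of a $\kappa$-ary $\C$-category if and only if it has a $\kappa$-small family of tight elements $s_x\colon c_x\to W$ such that:
\begin{enumerate}[\rm(i)]
\item each $s_x$ has a loose right adjoint $r_x$ in $\M\C$;
\item each $W(c)$ is the closure of the elements $s_xf$ with $f\colon c\to c_x$;
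\item each tight element of $W$ is isomorphic to some $s_xf$ with $f$ tight.
\end{enumerate}
The presheaves with this property are closed in $\M\C$ under tight $\kappa$-ary collages.
\end{Prop}
\begin{proof}
The conditions are necessary by Corollary~\ref{cor:collage}. Suppose that they hold. The units and counits of the adjunctions make $\f A(x,y)=r_xs_y$ a $\kappa$-ary $\C$-category, and make $Hw=(r_xw)_x$ a unital column for each $w\in W(c)$. This defines a morphism $H\colon W\to\Col_{\f A}$ with $H(s_yf)=\f A(\thg,y)f$. On morphisms out of $s_yf$ it acts as the composite bijection
\[
W(c)(s_yf,w)\cong\C(c,c_y)(f,r_yw)\cong\Col_{\f A}(c)(\f A(\thg,y)f,Hw).
\]
The objects $w'$ such that $H$ is bijective on morphisms $w'\to w$, for all $w$, are closed under $\Phi$-colimits. So $H$ is fully faithful by (ii), and by Lemma~\ref{lem:closure}(a) it is an equivalence $W\simeq|\f A|$. By (iii) it preserves and reflects tight elements.

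Now let $\f B$ be a $\kappa$-ary category in $\M\C$, each of whose extents $\epsilon b$ has a family $(s^b_x)$ as above. The composites $s_bs^b_x\colon c^b_x\to\epsilon b\to|\f B|$ form a $\kappa$-small family of tight elements. They satisfy (i) and (iii) by Corollary~\ref{cor:collage}, and (ii) by Lemma~\ref{lem:closure}(a).
\end{proof}

\subsection{Functors}
Recall from~\cite[\S16]{GS} that a \emph{$\C$-functor} $D\colon\f A\to\f B$ consists of objects $Dx$, tight morphisms $D_x\colon\epsilon x\to\epsilon(Dx)$, and $2$-cells
\begin{equation}\label{eq:functor}
D_x\,\f A(x,y)\to\f B(Dx,Dy)\,D_y
\end{equation}
that respect composition and units. A \emph{$\C$-transformation} $D\Rightarrow E$ consists of $2$-cells $D_x\to\f B(Dx,Ex)E_x$ compatible with~\eqref{eq:functor}. A functor $D$ induces a module $\f B(1,D)$ with columns $\f B(\thg,Dx)D_x$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
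A representable $c$ is the tight collage of the identity monad on $c$. So by Theorem~\ref{thm:GS}(a) and Proposition~\ref{prop:recognition}, the free cocompletion is the full sub-equipment of $\M\C$ on the presheaves $|\f A|$, for $\f A$ a $\kappa$-ary $\C$-category.

By Corollary~\ref{cor:collage}, the category of loose morphisms $|\f A|\to|\f B|$ is equivalent to that of unital rows from $\f A$ to $|\f B|$. Such a row consists of $\Phi$-presented columns $T(\thg,x)$ from $\epsilon x$ to $\f B$, with a unital action of $\f A$ by morphisms of columns. This is exactly a $\Phi$-presented module $T\colon\f A\tor\f B$, and the corresponding morphism is $T\otimes_{\f A}\thg$. The identity of $|\f A|$ corresponds to the module $\f A$. Given a second module $S\colon\f B\tor\f C$, the composite morphism corresponds to the module with columns $S\otimes_{\f B}T(\thg,x)$. The evaluations $r_w$ preserve stable colimits, so its components are the tensor products $S(w,\thg)\otimes_{\f B}T(\thg,x)$ formed in $\C$. Thus these tensor products exist, and they make the $\Phi$-presented modules into a bicategory.

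The morphism corresponding to $T$ is tight if and only if each $T(\thg,x)$ is isomorphic to some $\f B(\thg,Dx)D_x$ with $D_x$ tight. Under the adjunctions $s_{Dx}\dashv r_{Dx}$, an action of $\f A$ on these columns transposes to $2$-cells~\eqref{eq:functor}, and its associativity and unit laws transpose to the axioms for a functor. So the tight morphisms are the modules isomorphic to some $\f B(1,D)$. In the same way, module morphisms $\f B(1,D)\to\f B(1,E)$ transpose to transformations $D\Rightarrow E$. Finally, Lemma~\ref{lem:unital} gives $S\otimes_{\f B}\f B(\thg,Dx)D_x\cong S(\thg,Dx)D_x$, so that tight morphisms compose as functors do.

Omitting all mention of tightness proves the statement for bicategories.
\end{proof}

\begin{Ex}
When $\Phi$ is empty, the $\Phi$-presented modules are those with free columns. These are the Mealy morphisms of~\cite{GS}, and for $\kappa=\{1\}$ the morphisms of monads of~\cite{LS}. When $\Phi$ consists of splittings of idempotents, the columns are retracts of free ones, which is the situation of~\cite{BLS}. When $\Phi$ consists of finite coproducts, they are finite sums of free ones. When $\Phi$ consists of finite colimits and $\C$ is the monoidal category of finitely generated abelian groups, they are the finitely presented modules, however many objects the categories may have.
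\end{Ex}

\section{Absolute weights}\label{sec:absolute}

From now on tight morphisms play no part. Let $\C$ be a small locally $\Phi$-cocomplete bicategory. An endomorphism of $W\in\M\C$ is \emph{elementary} if it has the form $sr$, for some $r\colon W\to c$ and $s\colon c\to W$ with $c\in\C$.

\begin{Thm}\label{thm:criterion}
A weight $W$ is absolute if and only if $1_W$ lies in the closure of the elementary endomorphisms in $\R=\M\C(W,W)$.
\end{Thm}
\begin{proof}
Let $i\colon\R'\to\R$ be the inclusion of this closure. By the Yoneda lemma, $W$ is the $W$-weighted colimit of the embedding $\C\to\M\C$. If $W$ is absolute, then this colimit is preserved by $\M\C(W,\thg)\colon\M\C\to\Colim_\Phi$. So $\R$ is the $W$-weighted colimit of $c\mapsto\M\C(W,c)$, by way of the morphism $\psi$ that sends $s\in W(c)$ to the functor $r\mapsto sr$. We have $\psi=i\psi'$ for some $\psi'$. The universal property gives $q\colon\R\to\R'$ with $q\psi\cong\psi'$. Then $iq\psi\cong\psi$, so $iq\cong1$, and hence $1_W\in\R'$.

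Conversely, suppose that $1_W\in\R'$. Let $\C'$ be the full sub-$2$-category of $\M\C$ on $W$ and the representables, with inclusion $J\colon\C\to\C'$. We claim that, for every presheaf $X$ on $\C'$, the functor
\[
\nu\colon X(W)\to\M\C(W,XJ),\qquad\xi\mapsto(s\mapsto\xi s),
\]
is an equivalence. The monoidal category $\R$ acts on the right of the domain and codomain of $\nu$, and both actions are $\Phi$-cocontinuous in each variable. The functor $\nu$ is $\Phi$-cocontinuous and respects the actions. Consider the following properties of an object $e\in\R$.
\begin{enumerate}[(1)]
\item If $\alpha,\beta\colon\xi\to\xi'$ and $\nu\alpha=\nu\beta$, then $\alpha e=\beta e$.
\item For each $\gamma\colon\nu\xi\to\nu\xi'$, the morphism $\gamma e\colon\nu(\xi e)\to\nu(\xi'e)$ is in the image of $\nu$.
\item For each $\theta\colon W\to XJ$, the object $\theta e$ is in the essential image of $\nu$.
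\end{enumerate}
Let $e=sr$ be elementary, and put $L\theta=\theta(s)r\in X(W)$. For each $s'\colon c'\to W$ the composite $rs'$ is a morphism of $\C$, so pseudonaturality of $\theta$ gives $\theta(s)rs'\cong\theta(srs')$. These isomorphisms make up an isomorphism $\nu L\theta\cong\theta e$, natural in $\theta$. When $\theta=\nu\xi$, it is the image under $\nu$ of the natural isomorphism $L\nu\xi=(\xi s)r\cong\xi e$. Hence $e$ has all three properties.

Property (1) is closed under $\Phi$-colimits in $e$. So it holds for $1_W$, and $\nu$ is faithful. Next let $e=\colim_ke_k$ be a $\Phi$-colimit of objects with property (2), and write $\gamma e_k=\nu\gamma_k$. Since $\nu$ is faithful, the morphisms $\gamma_k\colon\xi e_k\to\xi'e_k$ are natural in $k$, and $\nu$ sends their colimit to $\gamma e$. So (2) holds for $1_W$, and $\nu$ is full. The essential image of $\nu$ is now closed under $\Phi$-colimits, so (3) holds for $1_W$. This proves the claim.

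Now let $F\colon\C\to\K$ be such that $W\star F$ exists, and let $G\colon\K\to\K'$ be locally $\Phi$-cocontinuous. By Theorem~\ref{thm:GS}(b), $F$ extends to $F'\colon\C'\to\K$, and the colimit is exhibited by $s\mapsto F's$. Applied to the presheaves $X=\K'(GF'\thg,z)$, the claim says that $s\mapsto GF's$ exhibits $GF'W$ as $W\star GF$.
\end{proof}

\begin{Cor}\label{cor:cauchy}
The absolute weights are closed in $\M\C$ under retracts and absolute colimits, and they form the free cocompletion of $\C$ under absolute colimits. Moreover, $\C$ has all absolute colimits if and only if every absolute weight on $\C$ is representable.
\end{Cor}
\begin{proof}
By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:closure}(a), an endomorphism of $W$ that factors through an absolute weight lies in the closure of the elementary endomorphisms. This deals with retracts. Let $V\in\M\D$ be absolute, let $F\colon\D\to\M\C$ take values in absolute weights, and put $W=V\star F$. Extend $F$ to $F'$ as in the last proof. Then $1_W=F'(1_V)$ lies in the closure of the endomorphisms $F's\circ F'r$, each of which factors through some $Fd$. So $W$ is absolute.

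Representables are absolute, and each $W$ is a $W$-weighted colimit of representables, so Theorem~\ref{thm:GS}(a) gives the universal property. If all absolute weights are representable, then $\C$ is closed in $\M\C$ under absolute colimits. Conversely, if $W$ is absolute and $W\star1_\C$ exists, then the Yoneda embedding preserves it, so that it represents $W$.
\end{proof}

\begin{Ex}
When $\Phi$ is empty, $W$ is absolute if and only if $1_W\cong sr$, so that $W$ is a retract of a representable. When $\Phi$ consists of splittings of idempotents, the condition is that $1_W$ be a retract of some $sr$. This says that $W$ is a $2$-retract of a representable, in agreement with~\cite{Kam}.
\end{Ex}

\section{The optimal local hypothesis}\label{sec:optimal}

We prove Theorem~\ref{thm:B} one implication at a time. A unital column from $c$ is a module from the identity monad on $c$, so condition (i) says that all unital columns to $\kappa$-ary categories are $\Phi$-presented. We write $\Sc=\Phi(1)$ for the closure of a singleton in $\cat{Set}$. Recall that a cocone on a simplicial object $X$ is the same as a cocone on the pair $d_0,d_1\colon X_1\rightrightarrows X_0$.

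\begin{Prop}\label{prop:ii-i}
Condition {\rm(ii)} of Theorem~\ref{thm:B} implies {\rm(i)}, and {\rm(i)} implies {\rm(iii)}.
\end{Prop}
\begin{proof}
Assume (ii), and let $M$ be a unital column from $c$ to a $\kappa$-ary $\C$-category $\f A$. The diagram~\eqref{eq:tensor} for $s\otimes_{\f A}M$ lies in $|\f A|(c)$. If $\kappa$ is infinite, it is $\kappa$-small. If $\kappa=\{1\}$, it is the pair $d_0,d_1$ of the simplicial bar construction $s\f A^nM$. In either case it has a stable colimit $M'\in|\f A|(c)$. Each $r_x$ preserves this colimit, so by Lemma~\ref{lem:unital} the comparison $M'\to M$ is invertible. This proves (i).

Assume (i), and let $W=|\f A|$ for a $\kappa$-ary $\C$-category $\f A$. Apply (i) to the full sub-$2$-category of $\M\C$ on $W$ and the representables. It shows that the column $r$ from $W$ to $\f A$ lies in the closure of the columns $\f A(\thg,y)f$ with $f\colon W\to\epsilon y$. A column from $W$ to $\f A$ is the same as a morphism $W\to\Col_{\f A}$, and $W$ is a full subpresheaf of $\Col_{\f A}$. So $T\mapsto rT$ is a fully faithful $\Phi$-cocontinuous functor from $\M\C(W,W)$ to such columns. It sends $1_W$ to $r$ and $s_yf$ to $\f A(\thg,y)f$. By Lemma~\ref{lem:closure}(a), $1_W$ lies in the closure of the $s_yf$, and so $W$ is absolute by Theorem~\ref{thm:criterion}.

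Finally, let $\f A$ be a $\kappa$-ary category in any locally $\Phi$-cocomplete $\K$, and let $\C$ be the full sub-bicategory on its extents. By Corollary~\ref{cor:collage}, for each locally $\Phi$-cocontinuous functor $F$ out of $\C$, a collage of $F\f A$ is the same as a colimit $|\f A|\star F$. This proves (iii).
\end{proof}

\begin{Prop}
If $\kappa=\{1\}$, then {\rm(i)} implies {\rm(ii)}.
\end{Prop}
\begin{proof}
Let $X$ be a simplicial object in a small $\Phi$-cocomplete category $\Y$. We realise its colimit as a tensor product. Identify $\Delta^\op$ with the category of finite ordinals $k\geqslant2$ and monotone maps preserving both endpoints, so that $X_n=X(n+2)$. Let $\Delta_\bot$ be the category of finite ordinals $k\geqslant1$ and monotone maps preserving the least element. Adjoining a new greatest element is a monad $k\mapsto k+1$ on $\Delta_\bot$, whose multiplication $k+2\to k+1$ identifies the two new elements. Precomposition with it is a $\Phi$-cocontinuous monad $\f A$ on $\X=[\Delta_\bot,\Y]$.

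Define $M\in\X$ by $M(k)=X(k+1)$. The multiplications $k+2\to k+1$ preserve both endpoints, and their images under $X$ make $M$ an $\f A$-algebra. Let $N\colon\X\to\Y$ be evaluation at $1$. The unique map $2\to1$ induces an action $N\f A\to N$, which is associative and unital because $1$ is terminal in $\Delta_\bot$. The two maps $N\f AM\rightrightarrows NM$ are the images under $X$ of the two surjections $3\to2$, which are the face maps $X_1\rightrightarrows X_0$.

Let $\C$ be the full sub-$2$-category of $\Colim_\Phi$ on $\Sc$, $\X$ and $\Y$. Then $M$ is a unital column from $\Sc$ to $\f A$, and $N$ is a unital row. By (i) and Proposition~\ref{prop:universal}(a), $N\otimes_{\f A}M$ exists in $\C(\Sc,\Y)\simeq\Y$. So $X$ has a stable colimit.
\end{proof}

\begin{Prop}
If $\kappa$ is infinite, then {\rm(iii)} implies {\rm(ii)}.
\end{Prop}
\begin{proof}
For each small category $K$, the functor $[K,\thg]\colon\Colim_\Phi\to\Colim_\Phi$ is locally $\Phi$-cocontinuous, and so preserves the collage of any $\kappa$-ary category $\f A$ in $\Colim_\Phi$. By the remark after Corollary~\ref{cor:collage},
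\begin{equation}\label{eq:test}
[K,|\f A|]=\cl{\,s_x\circ u\mid x\in\ob\f A,\ u\colon K\to\epsilon x\,}.
\end{equation}
We deduce that $\Phi$ generates $\kappa$-small coproducts and pushouts, from which all $\kappa$-small colimits are built.

\emph{Initial objects.} Take $K$ and $\f A$ to be empty. Then~\eqref{eq:test} says that the terminal category is the closure of the empty class. This forces the empty category to lie in $\Phi$.

\emph{Coproducts.} Let $K$ be a $\kappa$-small set. Let $\f A$ have object set $K$ and all extents $\Sc$, with $\f A(x,x)$ the identity and $\f A(x,y)$ constant at $\emptyset$ for $x\neq y$. Its unital columns are $K$-indexed families of sets in $\Sc$. Consider the $\Phi$-cocontinuous functor $[K,|\f A|]\to\cat{Set}^K$ that sends $(M_y)_y$ to $(M_y(y))_y$. It sends $s_x\circ u$ to the family with value $u(x)$ at $x$ and $\emptyset$ elsewhere, which lies in $\Phi(K)$. It sends $(s_y1)_y$ to the terminal family. By~\eqref{eq:test} the terminal family lies in $\Phi(K)$, as required.

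\emph{Pushouts.} Let $\f A$ have objects $0$ and $1$, both of extent $\Sc$, with $\f A(1,0)$ constant at $\emptyset$ and the other three homs the identity. A unital column is a function $M(1)\to M(0)$, and we have $s_0P=(\emptyset\to P)$ and $s_1P=(1_P\colon P\to P)$. Let $K$ be the arrow category. An object of $[K,|\f A|]$ is a commutative square $(a\to b)\to(c\to d)$, and it determines a cospan of sets $b\to d\leftarrow c$. We regard cospans as presheaves on the category $I$ that indexes pushouts. The representables are $1\to1\leftarrow\emptyset$, $\ \emptyset\to1\leftarrow1$ and $\emptyset\to1\leftarrow\emptyset$. Call a cospan \emph{separated} if $d\in\Sc$ and the images of $b$ and $c$ are disjoint.

The square $(\emptyset\to1)\to(1\to1)$ determines the terminal cospan. By~\eqref{eq:test} and Lemma~\ref{lem:closure}, it lies in the closure of those squares $s_x\circ u$ that admit a morphism to it. These have $a=\emptyset$. They therefore have $c=\emptyset$ if $x=0$ and $b=\emptyset$ if $x=1$, so their cospans are separated. Since the terminal cospan is not separated, the separated cospans are not closed under $\Phi$-colimits. Thus there is a $\Phi$-diagram $(Z_k)$ of separated cospans in whose colimit the two images meet. In other words, there is a morphism $1\to\colim_kZ_k$.

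Let $Z'_k$ be obtained from $Z_k=(b_k\to d_k\leftarrow c_k)$ by replacing $b_k$ and $c_k$ with their images. This is functorial in $k$, and $Z'_k$ is a coproduct of representables indexed by $d_k$. Since $d_k\in\Sc$, Lemma~\ref{lem:closure}(b) shows that the terminal object of $\cat{Set}/d_k$ lies in $\Phi(d_k)$, so $\Phi$ generates $d_k$-indexed coproducts. Hence each $Z'_k$ lies in $\Phi(I)$, and so does $Z'=\colim_kZ'_k$. The maps $Z_k\to Z'_k$ give us a morphism $p\colon1\to Z'$.

Pullback along $p$ is a cocontinuous functor $[I^\op,\cat{Set}]/Z'\to[I^\op,\cat{Set}]$ that sends $1_{Z'}$ to the terminal presheaf. As $p$ is monic, it sends a representable over $Z'$ to a subobject of that representable. Every such subobject is representable or empty, and so lies in $\Phi(I)$. By both parts of Lemma~\ref{lem:closure}, the terminal presheaf lies in $\Phi(I)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}. Reflexive coequalisers generate colimits of simplicial objects, but the converse fails.

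\begin{Ex}\label{ex:weaker}
Let $\Y$ be the free category on a pair $y_1\rightrightarrows y_0$ with a common section $\sigma$. The morphisms out of $y_0$ are $1$ and $\sigma$, both monic, so the pair has no coequaliser. The only split monomorphisms in $\Y$ are $\sigma$ and the identities. Let $X$ be a simplicial object in $\Y$, with degeneracies $\sigma_i$, and suppose that $\sigma_0\colon X_0\to X_1$ is $\sigma$. Then $\sigma_0,\sigma_1\colon X_1\to X_2$ are identities, and hence so is $d_2\colon X_2\to X_1$. The relation $\sigma_0d_1=d_2\sigma_0$ on $X_1$ then makes $\sigma$ invertible, which is false. So $X_0\to X_1$ is an identity, $d_0=d_1$, and $X$ has colimit $X_0$.

Thus the bicategory with two objects and with $\Y$ as its only non-trivial hom-category has local colimits of simplicial objects, but not local reflexive coequalisers.
\end{Ex}

\section{Firm semicategories as a Cauchy completion}\label{sec:cauchy}

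Again $\Phi$ is arbitrary and $\C$ is a small locally $\Phi$-cocomplete bicategory.

\subsection{$\Phi$-firm semicategories and modules}\label{sec:firm}
Let $\f A$ and $\f B$ be semicategories in $\C$. A module $\f A\tor\f B$ is \emph{free} if it has the form $\f B(\thg,u)\,f\,\f A(x,\thg)$ for some $f\colon\epsilon x\to\epsilon u$. It is \emph{$\Phi$-firm} if it lies in the closure of the free modules. The semicategory $\f A$ is \emph{$\Phi$-firm} if:
\begin{enumerate}[(F1)]
\item each row $\f A(x,\thg)$ is firm; and
\item the module $\f A\colon\f A\tor\f A$ is $\Phi$-firm.
\end{enumerate}

\begin{Prop}\label{prop:firm-absolute}
If $\f A$ is $\Phi$-firm, then $|\f A|$ is an absolute weight. If $\f B$ is also $\Phi$-firm, then $T\mapsto(r_uTs_x)_{u,x}$ is an equivalence from $\M\C(|\f A|,|\f B|)$ to the category of $\Phi$-firm modules $\f A\tor\f B$. It takes $1_{|\f A|}$ to $\f A$ and composition to the tensor product of modules.
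\end{Prop}
\begin{proof}
A row from $\f A$ to $|\f B|$ is the same as a module with $\Phi$-presented columns. So the firm rows form a full subcategory of the modules $\f A\tor\f B$, closed under $\Phi$-colimits. It contains each free module, since that is the composite of the firm row $\f A(x,\thg)$ with a morphism $s_uf$. Hence it contains all $\Phi$-firm modules. Taking $\f B=\f A$ and using (F2), we see that the row $s$ from $\f A$ to $|\f A|$ is firm.

By Proposition~\ref{prop:universal}(b), the functor $T\mapsto(r_uTs_x)$ into modules is therefore fully faithful. It is $\Phi$-cocontinuous, and it sends the morphisms $s_ufr_x$ to the free modules. When $\f B=\f A$ it sends the identity to $\f A$. By (F2) and Lemma~\ref{lem:closure}(a), $1_{|\f A|}$ lies in the closure of the morphisms $s_xfr_y$. These are elementary, so $|\f A|$ is absolute.

If $\f B$ is $\Phi$-firm too, then any $T=1_{|\f B|}\,T\,1_{|\f A|}$ lies in the closure of the morphisms $s_u(gr_vTs_xf)r_y$, in which the bracketed term is a morphism of $\C$. So $\M\C(|\f A|,|\f B|)$ is the closure of the morphisms $s_ufr_x$, and Lemma~\ref{lem:closure}(a) identifies it with the category of $\Phi$-firm modules. The morphism corresponding to a module $S\colon\f B\tor\f C$ is $S\otimes_{\f B}\thg$, so composition is computed as in the proof of Theorem~\ref{thm:A}.
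\end{proof}

\subsection{Covers}
It remains to construct a semicategory from an absolute weight. Let $\R$ be a $\Phi$-cocomplete monoidal category whose tensor product is $\Phi$-cocontinuous in each variable, and write $1$ for its unit. A \emph{closed sieve} is a class of morphisms into $1$ that is closed under precomposition and under $\Phi$-colimits in $\R/1$. A family $\mu_i\colon e_i\to1$ is a \emph{cover} if the closed sieve that it generates contains the identity.

\begin{Lemma}\label{lem:cover}
A cover $(\mu_i\colon e_i\to1)$ is a stable cocone on the diagram made of the spans
\begin{equation}\label{eq:cover}
e_i\xleftarrow{\ e_i\mu_k\ }e_ie_k\xrightarrow{\ \mu_ie_k\ }e_k.
\end{equation}
\end{Lemma}
\begin{proof}
It is a cocone by the interchange law. Let $F\colon\R\to\Y$ be $\Phi$-cocontinuous. Given two morphisms $F1\rightrightarrows y$, the $\eta\colon e\to1$ such that $F\eta$ equalises them form a closed sieve. So the $F\mu_k$ are jointly epic. Applying this to $F(e\,\thg)$ shows that the $F(e\mu_k)$ are jointly epic, for each $e$.

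Now let $g_i\colon Fe_i\to y$ be a cocone on the image of~\eqref{eq:cover}. Say that $h\colon Fe\to y$ is \emph{adapted} to $\eta\colon e\to1$ if
\[
h\circ F(e\mu_k)=g_k\circ F(\eta e_k)\qquad\text{for all }k.
\]
There is at most one such $h$, and $g_i$ is adapted to $\mu_i$. If $h$ is adapted to $\eta$ and $\alpha\colon e'\to e$, then $h\circ F\alpha$ is adapted to $\eta\circ\alpha$, by interchange. Suppose that each object of a $\Phi$-diagram in $\R/1$ has an adapted morphism. By uniqueness these morphisms form a cocone. The induced morphism is adapted to the colimit, because each $F(\thg\,e_k)$ is $\Phi$-cocontinuous. So the $\eta$ that have an adapted morphism form a closed sieve, which must contain the identity. A morphism $h$ adapted to the identity satisfies $h\circ F\mu_k=g_k$ for all $k$.
\end{proof}

\begin{Prop}\label{prop:absolute-firm}
Let $W\in\M\C$, and let $(\mu_i\colon s_ir_i\to1_W)$ be a small cover in $\M\C(W,W)$, where $r_i\colon W\to c_i$ and $s_i\colon c_i\to W$ with $c_i\in\C$. Suppose that $1_W$ lies in the closure of the morphisms $s_ifr_k$ with $f\colon c_k\to c_i$. Then $\f A(i,k)=r_is_k$, with composition $r_i\mu_ks_l$, is a $\Phi$-firm semicategory, and $W\simeq|\f A|$.
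\end{Prop}
\begin{proof}
Composition is associative by interchange. Whiskering the stable cocone of Lemma~\ref{lem:cover} with $r_l$ and $s_m$ gives (F1). The functor $T\mapsto(r_lTs_m)$ from $\M\C(W,W)$ to modules is $\Phi$-cocontinuous. It sends $1_W$ to $\f A$ and each $s_ifr_k$ to a free module, which gives (F2).

For $w\in W(c)$, the $2$-cells $r_i\mu_kw$ make $Hw=(r_iw)_i$ a column. This defines a morphism $H\colon W\to\Col_{\f A}$. By Lemma~\ref{lem:cover}, the maps $\mu_iw\colon s_ir_iw\to w$ form a stable cocone. Each $\psi\colon w\to w'$ satisfies $\psi\circ\mu_iw=\mu_iw'\circ s_ir_i\psi$, so $H$ is faithful. Let $\varphi\colon Hw\to Hw'$ be a morphism of columns, so that
\begin{equation}\label{eq:colmap}
\varphi_i\circ r_i\mu_kw=r_i\mu_kw'\circ r_is_k\varphi_k.
\end{equation}
By~\eqref{eq:colmap} and interchange, the maps $\mu_kw'\circ s_k\varphi_k$ form a cocone on the diagram~\eqref{eq:cover} whiskered with $w$. They induce $\psi\colon w\to w'$ with $\psi\circ\mu_kw=\mu_kw'\circ s_k\varphi_k$. By~\eqref{eq:colmap} again, $r_i\psi$ and $\varphi_i$ agree on the jointly epic family $(r_i\mu_kw)_k$. So $H\psi=\varphi$, and $H$ is full.

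The hypothesis on $1_W$ shows that $W(c)$ is the closure of the elements $s_if$. These are sent by $H$ to the free columns, so $H$ is an equivalence onto $|\f A|$ by Lemma~\ref{lem:closure}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The criterion is Theorem~\ref{thm:criterion}. By Corollary~\ref{cor:cauchy} and Proposition~\ref{prop:firm-absolute}, it remains to show that each absolute $W$ is equivalent to $|\f A|$ for some $\Phi$-firm $\f A$. Take the small set of all triples $(s,r,\mu)$, where $sr$ is elementary and $\mu\colon sr\to1_W$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:closure}(b), the identity of $1_W$ lies in the closure of these $\mu$ in $\M\C(W,W)/1_W$. So they form a cover, and $1_W$ lies in the closure of their domains. Now apply Proposition~\ref{prop:absolute-firm}.
\end{proof}

\subsection{Coequalisers and $\kappa$-small coproducts}
An \emph{idempotent comonad} is an endomorphism $g$ with a $2$-cell $\gamma\colon g\to1$ such that $g\gamma=\gamma g$ is invertible. It \emph{splits} through an object $w$ if $g\cong ip$ for some $i$ and $p$ with $pi\cong1_w$. If it also splits through $w'$, by way of $i'$ and $p'$, then $p'i$ and $pi'$ are inverse equivalences between $w$ and $w'$.

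\begin{proof}[Proof of Theorem~\ref{thm:D}]
Over a $\kappa$-ary semicategory, the colimit of~\eqref{eq:tensor} is a coequaliser of $\kappa$-small coproducts, so all tensor products exist. A firm $\kappa$-ary $\f A$ therefore satisfies (F1), and it satisfies (F2) because $\f A\otimes_{\f A}\f A$ is such a colimit of free modules. Between firm $\kappa$-ary semicategories, the firm modules include the free ones and are closed under $\Phi$-colimits. Conversely, a firm $T\cong\f B\otimes_{\f B}T\otimes_{\f A}\f A$ is an iterated $\Phi$-colimit of free modules. So the firm modules are exactly the $\Phi$-firm ones.

Let $W$ be absolute. Consider the morphisms into $1_W$ that lie in the closed sieve generated by some $\kappa$-small set of triples $(s,r,\mu)$. This class contains each $\mu$. It is closed under $\kappa$-small coproducts, since a $\kappa$-small union of $\kappa$-small sets is $\kappa$-small. It is closed under coequalisers, since a closed sieve containing the codomain of a pair also contains its domain. So it contains the identity, and there is a $\kappa$-small cover $(\mu_i\colon s_ir_i\to1_W)$. By Lemma~\ref{lem:cover}, $1_W$ is a coequaliser of $\kappa$-small coproducts of the morphisms $s_ir_i$ and $s_i(r_is_k)r_k$. Proposition~\ref{prop:absolute-firm} now gives $W\simeq|\f A|$ with $\f A$ firm and $\kappa$-ary. This proves the first assertion.

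Let $\kappa$ be infinite, and let $\f A$ be firm and $\kappa$-ary. Adjoin units to obtain a category $\f A^+$, with $\f A^+(x,x)=\f A(x,x)+1_{\epsilon x}$ and the other homs unchanged. Columns to $\f A$ are the same as unital columns to $\f A^+$, so $|\f A^+|=\Col_{\f A}$ by Theorem~\ref{thm:B}. Let $i\colon|\f A|\to|\f A^+|$ be the inclusion, and let $p=s\otimes_{\f A}\thg\colon|\f A^+|\to|\f A|$. The actions give a $2$-cell $\gamma\colon g\to1$, where $g=ip$. It is invertible on free $\f A$-columns, and hence on $|\f A|$. So $pi\cong1$, and $\gamma g$ is invertible. Moreover $g\gamma=\gamma g$: on the jointly epic family $s_x\f A(x,y)M(y)\to ggM$, both restrict to the colimit cocone of $gM$. Thus $|\f A|$ splits an idempotent comonad on the collage $|\f A^+|$, and in particular is a retract of it. Conversely, retracts of $\kappa$-ary collages are absolute, by Theorem~\ref{thm:B} and Corollary~\ref{cor:cauchy}.

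Suppose that $\C$ has $\kappa$-ary collages and that its idempotent comonads split. The Yoneda embedding preserves these collages, so $|\f A^+|$ is representable. Then $g$ splits through a representable as well as through $|\f A|$, so $|\f A|$ is representable. By Corollary~\ref{cor:cauchy}, $\C$ has all absolute colimits.

Conversely, suppose that $\C$ has all absolute colimits. It has $\kappa$-ary collages by Theorem~\ref{thm:B}. An idempotent comonad $(g,\gamma)$ in $\C$ is a firm one-object semicategory with composition $g\gamma$. So $|g|$ is absolute, and hence representable. We have $rs=g$, and $\mu\colon sr\to1$ is invertible on free columns, hence everywhere. So $g$ splits in $\C$.
\end{proof}

We end with two examples. The first shows that collages alone never suffice, and the second that the last part of Theorem~\ref{thm:D} has no analogue for reflexive coequalisers.

\begin{Ex}\label{ex:chain}
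Let $\C$ have one object $\star$, whose hom-category is the chain $0<e<1$ with meet as composition. It is locally $\Phi$-cocomplete for every $\Phi$. The element $e$ is a $\Phi$-firm semicategory, so $|e|$ is absolute, and $|e|(\star)=\{0,e\}$. If an element $s$ of $|e|$ had a right adjoint $r$, then $1\leqslant rs=rse\leqslant e$, which is false. Since $|e|(\star)$ is not the closure of the empty class, Proposition~\ref{prop:recognition} shows that $|e|$ is not a collage of any $\C$-category. So the bicategory of $\C$-categories and modules is not the Cauchy completion of $\C$.
\end{Ex}

\begin{Ex}\label{ex:reflexive}
Let $\Phi$ consist of reflexive coequalisers. Let $\C$ have one object $\star$, and let $\C(\star,\star)$ be the disjoint union of a terminal category $\{\mathrm{id}\}$ and the category of non-empty finite sets. Let $\mathrm{id}$ be the identity, and compose sets by $a\circ b=a\times2\times b$. Since reflexive coequalisers are connected colimits, $\C$ is locally $\Phi$-cocomplete.

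The only monad in $\C$ is the identity, as there is no $2$-cell from $\mathrm{id}$ to a set. The only solution of $g\circ g\cong g$ is $g=\mathrm{id}$, as $2n^2\neq n$ for $n\geqslant1$. So the representables are already closed in $\M\C$ under Kleisli objects and retracts.

On the other hand, the singleton $e$ is a semicategory in a unique way. Its actions on $e\circ e=2$ and $e\circ e\circ e=2\times2$ are product projections, so the diagonal $2\to2\times2$ is a morphism of modules. Thus
\[
e\circ e\circ e\rightrightarrows e\circ e\to e,\qquad\text{that is,}\qquad 2\times2\rightrightarrows2\to1,
\]
is a reflexive coequaliser of modules. This gives both (F1) and (F2), so $|e|$ is absolute. No column to $e$ has underlying morphism $\mathrm{id}$, and so the free column $e$ is terminal in $|e|(\star)$. But $\C(\star,\star)$ has no terminal object. Hence $|e|$ is an absolute weight that cannot be reached from the representables by Kleisli objects and retracts.
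\end{Ex}

\end{document}
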